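\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sub}[2]{#1\langle#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{{+}}
\newcommand{\dn}{{-}}
\newcommand{\st}{{\ast}}

\title{Pairs of square-free arithmetic progressions: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Following a question of Harju, Del\'epine, Ochem and Rosenfeld showed that, for all but finitely many pairs of relatively prime integers $p,q\ge3$, some infinite ternary square-free word has square-free subsequences modulo $p$ and modulo $q$. We give a shorter proof, with explicit ranges that contain theirs. It quotes three earlier results, all of which they also use, and needs no further computer verification. Small moduli are treated with Arshon's substitution and a few short sign patterns. For large moduli, the searches for patterns are replaced by a list of thirteen short words and a reversal argument.
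\end{abstract}

\section{Introduction}

Which constraints can a word satisfy while avoiding repetitions? A \emph{square} of \emph{period} $n\ge1$ is a word $uu$ with $|u|=n$, and a word with no square among its factors is \emph{square-free}. Thue~\cite{Thue} proved that three letters suffice to write an infinite square-free word.

Harju~\cite{Harju} added a constraint along arithmetic progressions. For a word $w$, write
\[
\sub{w}{p}=w_0w_pw_{2p}\cdots,
\]
and call $w$ \emph{square-free modulo $p$} when this word is square-free. He showed that an infinite ternary square-free word can be square-free modulo any given $p\ge3$, but not modulo $2$. Call a pair $(p,q)$ \emph{positive} if some infinite ternary square-free word is square-free modulo both $p$ and $q$.

\begin{question}[Harju, 2019 \cite{Harju}]
Is some pair of relatively prime integers $p,q\ge3$ positive?
\end{question}

Currie, Harju, Ochem and Rampersad~\cite{CHOR} gave the examples $(3,11)$ and $(5,6)$. Del\'epine, Ochem and Rosenfeld~\cite{DOR} then proved that only finitely many such pairs are not positive. Their proof uses four computer-checked lemmas on patterns, fifteen computer-checked morphisms of lengths up to $286$, and a transducer for $p=6$. We reprove their theorem in the following form.

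\begin{theorem}\label{thm:main}
Let $3\le p<q$ be relatively prime. The pair $(p,q)$ is positive if
\begin{itemize}
\item $p\ge293$, or
\item $p\in\{13,17,18,19\}$ or $p\ge23$, and $q\ge19p$, or
\item $p\le22$ and $q\ge180p$, or
\item $p=6$ and $q\ge341$.
\end{itemize}
In particular, it is positive whenever $q\ge5548$, so only finitely many such pairs are not positive.
\end{theorem}

The second and fourth ranges are those of~\cite{DOR}. The first replaces their condition $p\ge331$, $q\ge364$. The third lowers their thresholds, which are $1080$ for $p=3$, $1360$ for $p=4$, and $260p$ for the other small values. We do not revisit their results on palindromes or on the pairs with $p,q\le20$.

Section~\ref{sec:prel} states the three quoted results and proves one lemma on prescribing letters. It uses the contraction technique of~\cite{CHOR,DOR}; see also~\cite{HM}. Section~\ref{sec:large} treats large $p$ and $q$. We keep the two-step plan of~\cite{DOR}, but a reversal argument removes the need for patterns with three constrained letters. Section~\ref{sec:small} treats small $p$. The main new observation is that Arshon's substitution~\cite{Arshon} yields a square-free word from any word with no repeated adjacent letter and no square of \emph{even} period. Such words may have long monotone runs, which makes them easy to write down and to check. Section~\ref{sec:468} covers $p=4,6,8$ and completes the proof, and Section~\ref{sec:remarks} contains some remarks.

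\section{Preliminaries, and how to prescribe letters}\label{sec:prel}

The alphabet is $\Z/3\Z$. Positions in finite and right-infinite words start at $0$. Unless stated otherwise, infinite words are indexed by $\Z$; keeping their non-negative positions gives the words required in Theorem~\ref{thm:main}. Every factor of length $4$ of a square-free word contains all three letters.

We write $c+a$ for the word obtained by adding $a$ to each letter of $c$. A finite word $c$ is a \emph{seed} if the morphism $a\mapsto c+a$ maps square-free words to square-free words. A seed is square-free, and it remains a seed when it is reversed or when a constant is added to it.

\begin{theorem}[Currie, 2013 \cite{Currie}]\label{thm:currie}
There is a seed of length $n$ for $n\in\{13,17,18,19\}$ and for every $n\ge23$.
\end{theorem}

\begin{theorem}[Rosenfeld, 2020 \cite{Rosenfeld}]\label{thm:19}
If letters are prescribed at positions that are pairwise at least $19$ apart, then some square-free word has these letters at these positions.
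\end{theorem}

Theorem~\ref{thm:19} is stated in~\cite{Rosenfeld} for right-infinite words, and extends to $\Z$ by compactness. The third result concerns the words
\begin{align*}
h_{23}(0)&=012102120210\,\mathbf{12}\,021201210,\\
h_{24}(0)&=012102120210\,\mathbf{201}\,021201210,\\
h_{25}(0)&=012102120210\,\mathbf{2012}\,021201210,\\
h_{26}(0)&=012102120210\,\mathbf{20121}\,021201210,
\end{align*}
and $h_\gamma(a)=h_\gamma(0)+a$. The bold factor, which begins at position $12$, is the \emph{middle} of the image.

\begin{theorem}[Currie, Harju, Ochem, Rampersad, 2019 {\cite[proof of Theorem 20]{CHOR}}]\label{thm:h}
If $t$ is a right-infinite square-free word, then $h_{\gamma_0}(t_0)h_{\gamma_1}(t_1)\cdots$ is square-free for all $\gamma_0,\gamma_1,\ldots\in\{23,24,25,26\}$.
\end{theorem}

Shortening a middle therefore preserves square-freeness. It fixes everything on its left and moves everything on its right to the left. We first show that any two letters can be placed at any distance, starting close to a middle.

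\begin{lemma}\label{lem:pair}
Let $t$ be a right-infinite square-free word, let $d\ge1$, and let $a,b$ be letters, distinct if $d=1$. For some $\gamma$ and some $i\in[9,14]$, the word $h_\gamma(t_0)h_{26}(t_1)h_{26}(t_2)\cdots$ has $a$ at position $i$ and $b$ at position $i+d$.
\end{lemma}

\begin{proof}
After adding a constant we may assume $t_0=0$. View $a$ as an integer in $\{0,1,2\}$. If $d\ge6+a$, take $i=11-a$, where every $h_\gamma(0)$ has the letter $a$. The word $h_{26}(t)$ has $b$ at some position $i+d+e$ with $0\le e\le3$. This position is at least $17$, hence beyond the first middle, and $\gamma=26-e$ works.

For $d\le5+a$, use the following factors of $h_\gamma(0)$, which begin at position $i$.
\[
\begin{array}{cc|c}
\gamma&i&a=0\\\hline
23&11&012021\\
23&14&021201\\
24&13&010212\\
25&11&020120\\
&&
\end{array}
\qquad
\begin{array}{cc|c}
\gamma&i&a=1\\\hline
23&10&1012021\\
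24&14&1021201\\
25&14&1202120\\
26&14&1210212\\
&&
\end{array}
\qquad
\begin{array}{cc|c}
\gamma&i&a=2\\\hline
23&13&20212012\\
24&9&21020102\\
24&12&20102120\\
25&12&20120212\\
26&12&20121021
\end{array}
\]
In each stack, the first column of letters is constantly $a$, the second contains both other letters, and every later column contains all three letters.
\end{proof}

We use three types of \emph{constraints} on a word $w$, where $d\ge1$:
\begin{itemize}
\item[(A)] $w_n=a$;
\item[(B)] $w_n\ne a$ and $w_{n+d}\ne b$;
\item[(C)] $w_n=a$ and $w_{n+d}=b$, where $a\ne b$ if $d=1$.
\end{itemize}
A constraint \emph{starts} and \emph{ends} at the first and last position it mentions. Its \emph{margin} is $30$, $56$ or $264$, for types (A), (B) and (C) respectively.

\begin{lemma}\label{lem:constraints}
Consider a sequence of constraints in which the start of each one exceeds the end of the previous one by at least its own margin. Then some square-free word satisfies them all.
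\end{lemma}

\begin{proof}
By compactness and translation, we may assume that there are finitely many constraints and that the first starts at a position at least $264$. We satisfy them in order by changing the middles of a word as in Theorem~\ref{thm:h}.

Let $N$ be the end of the last constraint satisfied so far (initially $N=0$), and let the next one start at $n$. Put $k=1$, $2$ or $10$ according to its type, so that $n\ge N+26k+4$. Give length $5$ to every middle that begins after $N$. Consecutive middles begin at most $26$ apart, so the first $k$ of these lie in $[N+1,n]$. They can be shortened by any total amount $e\le3k$. It therefore suffices to make the constraint hold with $n+e$ in place of $n$, for some $e\in[0,3k]$.

For type (A), one of the positions $n,\dots,n+3$ carries $a$.

For type (B), note that seven consecutive letters contain a given letter $a$ at most three times. Otherwise they read $axayaxa$ with $a,x,y$ distinct, and any next letter creates a square. So at most three values $e\in[0,6]$ violate the first inequality and at most three violate the second.

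For type (C), take the first image that begins at a position $P\ge n-9$, so that $P\le n+16$. Its middle lies beyond $n$, and we choose it by Lemma~\ref{lem:pair}. The constraint then holds at a position $P+i\in[n,n+30]$.
\end{proof}

\section{Large $p$ and large $q$}\label{sec:large}

In this section $293\le p<q$ and $\gcd(p,q)=1$. We choose the two subsequences first and fill in the other letters afterwards. Two words $u$ and $v$ are \emph{compatible} if
\[
u_i=v_j\ \text{ whenever } ip=jq,\qquad\text{and}\qquad u_i\ne v_j\ \text{ whenever } |ip-jq|=1 .
\]

\subsection{Compatibility is sufficient}

\begin{proposition}\label{prop:fill}
If $u$ and $v$ are compatible, then some square-free word $w$ has $\sub{w}{p}=u$ and $\sub{w}{q}=v$.
\end{proposition}

\begin{proof}
We must prescribe the letters of $w$ on $p\Z\cup q\Z$. Among any three elements of this set, two are multiples of the same modulus, so the three span a distance of at least $293$. Hence two elements at distance at most $29$ are at distance at least $264$ from all the others. Each such pair gives a constraint of type (C), by compatibility. Each remaining element gives a constraint of type (A), and Lemma~\ref{lem:constraints} applies.
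\end{proof}

\subsection{Compatible square-free words exist}

\begin{proposition}\label{prop:compatible}
There are compatible square-free words $u$ and $v$.
\end{proposition}

\begin{proof}
Choose integers $a,b$ with $1\le a<q/2$ and $ap-bq=\pm1$. Then $1\le b\le a$. The solutions of $|ip-jq|=1$ are $(kq+a,kp+b)$ and $(kq-a,kp-b)$, so we need, for all $k\in\Z$,
\[
u_{kq}=v_{kp},\qquad u_{kq+a}\ne v_{kp+b},\qquad u_{kq-a}\ne v_{kp-b}.
\]
If $a\ge56$, let $v$ be any square-free word. These conditions are then constraints on $u$, of type (A) at $kq$ and of type (B) at $kq+a$ and $(k+1)q-a$. Lemma~\ref{lem:constraints} provides $u$.

Suppose that $a\le55$. Take seeds $c$ and $c'$ of lengths $q$ and $p$. The prefix of length $4a$ of $c$ is not a square, so $c_{x-a}\ne c_{x+a}$ for some $x$. Likewise $c'_{y-b}\ne c'_{y+b}$ for some $y$. After adding constants, $c_x=c'_y=0$. We can also arrange that
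\begin{equation}\label{eq:rev}
c_{x-a}\ne c'_{y-b}\qquad\text{and}\qquad c_{x+a}\ne c'_{y+b}.
\end{equation}
Indeed, reversing $c'$ and replacing $y$ by $p-1-y$ exchanges the two distinct letters $c'_{y-b}$ and $c'_{y+b}$. If one inequality in~\eqref{eq:rev} fails, then both hold after this exchange.

Now take any square-free word $s$, and define $u_{kq+r-x}=s_k+c_r$ for $0\le r<q$ and $v_{kp+r-y}=s_k+c'_r$ for $0\le r<p$. These words are square-free because $c$ and $c'$ are seeds, and they are compatible by~\eqref{eq:rev}.
\end{proof}

The two propositions prove the first case of Theorem~\ref{thm:main}.

\section{Large $q$ and small $p$}\label{sec:small}

A \emph{construction for $p$} is a map that sends every square-free word $s$ to a square-free word $w$ that is also square-free modulo $p$. If each letter of $w$ depends on few letters of $s$, we can dictate $\sub{w}{q}$ through sparse constraints on $s$. The simplest instance, which is the second case of Theorem~\ref{thm:main}, is taken from~\cite{DOR}.

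\begin{proposition}\label{prop:seed}
If there is a seed $c$ of length $p$ and $q\ge19p$, then $(p,q)$ is positive.
\end{proposition}

\begin{proof}
For square-free $s$, put $w_{pj+r}=s_j+c_r$ for $0\le r<p$. Both $w$ and $\sub{w}{p}=s+c_0$ are square-free. Making $\sub{w}{q}$ equal to a given square-free word amounts to prescribing $s$ at the positions $\lfloor kq/p\rfloor$, and Theorem~\ref{thm:19} allows this.
\end{proof}

More generally, a map $s\mapsto w$ has \emph{scale $L$} if, for each $n$, the letter $w_n$ is a constant plus one of
\[
s_{\lfloor n/L\rfloor},\qquad s_{\lceil n/L\rceil},\qquad -s_{\lfloor n/L\rfloor}-s_{\lceil n/L\rceil},
\]
where the constant and the choice may depend on $n$ but not on $s$. The three expressions agree when $L$ divides $n$. The map is \emph{simple} if the third one is never needed.

\begin{lemma}\label{lem:scale}
If there is a construction for $p$ of scale $L$, then $(p,q)$ is positive for all $q\ge57L-1$. If the construction is simple, then $q\ge20L$ suffices.
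\end{lemma}

\begin{proof}
For square-free $s$, the equation $-s_j-s_{j+1}=a$ says that $s_j\ne a$ and $s_{j+1}\ne a$. So prescribing a letter of $w$ is a constraint of type (A) or (B) on $s$. If $q\ge57L-1$, then $\lfloor(n+q)/L\rfloor\ge\lceil n/L\rceil+56$, and Lemma~\ref{lem:constraints} lets us make $\sub{w}{q}$ any square-free word. If $q\ge20L$, the same inequality holds with $19$ in place of $56$, and in the simple case Theorem~\ref{thm:19} applies.
\end{proof}

It remains to find constructions for the sixteen values $3\le p\le22$ that Theorem~\ref{thm:currie} misses.

\subsection{Runs and templates}

A word $w$ is \emph{proper} if adjacent letters are distinct. Its \emph{steps} $w_{i+1}-w_i=\pm1$ are then written $\up$ and $\dn$. A \emph{run} is a maximal block of equal consecutive steps. The next lemma is a variant of Shur's criterion~\cite{Shur}, which is phrased in terms of Pansiot's encoding~\cite{Pansiot}.

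\begin{lemma}\label{lem:runs}
Let $w$ be a proper word whose runs are finite and have length at least $2$. If $w$ contains a square of period $n$, then one of the following holds.
\begin{itemize}
\item[(i)] $3$ divides $n$, and some run has length at least $2n-1$.
\item[(ii)] Two adjacent runs have lengths $y$ and $z$ with $y+z=n$ and $y\equiv z\pmod3$, and some $2n-1$ consecutive steps form a factor of $(\up^y\dn^z)^\omega$.
\item[(iii)] The sequence of runs has a factor $XYX$, where $Y$ consists of two runs, $X$ consists of a positive even number of runs, and $XY$ has $n$ steps.
\end{itemize}
\end{lemma}

\begin{proof}
Let the square be $w_0\cdots w_{2n-1}$, with $n\ge2$. Its $2n-1$ steps have period $n$, and any $n$ consecutive ones sum to $0$ modulo $3$. Call $i$ a \emph{turn} if the steps before and after $w_i$ differ. The number $m$ of turns in $[1,n]$ is even. If $m=0$, then (i) holds.

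For $1\le i\le n-2$, the position $i$ is a turn exactly when $i+n$ is one. At most one of $n-1$ and $n$ is a turn, since runs have length at least $2$. So for $m\ge2$ the square contains consecutive turns $i_1<\dots<i_{2m-1}$ with $i_{k+m}=i_k+n$. The $2m-2$ runs between them give (ii) if $m=2$ and (iii) if $m\ge4$.
\end{proof}

In case (iii) we shall always show that $n$ is a multiple of a suitable integer $P$. Then $\sub{w}{P}$ contains a square of period $n/P$.

A \emph{template} is a word $H$ over $\{\up,\dn,\st\}$ with either one star or two adjacent stars, in which the numbers of $\up$ and $\dn$ are congruent modulo $3$. Let $L=|H|$ and let $s$ be proper. We define $w=H[s]$ by $w_{Lj}=s_j$ and the following rule. The steps from position $Lj$ to position $L(j+1)$ spell $H$ if $j$ is even, and the reversal of $H$ if $j$ is odd. In each copy, the stars are replaced by the common sign that makes the steps sum to $s_{j+1}-s_j$.

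In this copy, a letter before the stars is $s_j$ plus a constant, and a letter after them is $s_{j+1}$ plus a constant. A letter between two stars is $-s_j-s_{j+1}$ plus a constant. So $s\mapsto H[s]$ has scale $L$, and it is simple if $H$ has one star.

The templates $\up\st\dn$ and $\dn\st\up$ define the maps $A_+$ and $A_-$. Explicitly,
\[
A_\sigma(t)_{3i+r}=t_i+\sigma(-1)^i r\qquad(r=-1,0,1).
\]
Up to renaming letters, this is Arshon's substitution~\cite{Arshon}. Since $A_\sigma(t)_n$ depends only on the letter of $t$ whose position is nearest to $n/3$, applying $A_\sigma$ after a map of scale $L$ gives a map of scale $3L$, which is simple if the first map is.

\subsection{Words without squares of even period}

Call a word \emph{admissible} if it is proper and has no square of even period. Square-free words are admissible. Table~\ref{tab} lists eight templates. There and below, $\{y,z\mid y',z'\}$ stands for two adjacent runs whose lengths are $y,z$ or $y',z'$, depending on the sign given to the stars.

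\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|r|r}
p&H&\text{lengths of the runs}&\alpha&\beta\\\hline
5&\up^2\,\st\,\dn^2&\text{see the proof}&-1&1\\
7&\up^3\,\st\,\dn^3&\text{see the proof}&-1&1\\
10&\up^3\,\st\st\,\dn^4\up&\text{see the proof}&0&-1\\
11&\up^3\dn^2\,\st\,\up^2\dn^3&6,\ \{2,3\mid3,2\},\ 6&-1&1\\
14&\up^4\dn^3\,\st\st\,\up^2\dn^3&8,\ \{3,4\mid5,2\},\ 6&0&-1\\
16&\up^4\dn^4\,\st\,\up^2\dn^5&8,\ \{4,3\mid5,2\},\ 10&0&1\\
20&\up^2\dn^7\,\st\,\up^9\dn&4,\ \{7,10\mid8,9\},\ 2&0&-1\\
22&\up^2\dn^7\,\st\st\,\up^8\dn^3&4,\ \{7,10\mid9,8\},\ 6&0&1
\end{array}
\]
\caption{Templates of length $p$. The runs of $H[s]$ are listed from the one through an even multiple of $p$ to the one through the next multiple of $p$; the list then repeats backwards. The numbers $\alpha$ and $\beta$ are the sums modulo $3$ of the first $k$ and the last $k$ signs of $H$, where $k$ is the integer nearest to $p/3$.}\label{tab}
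\end{table}

\begin{lemma}\label{lem:admissible}
Let $s$ be admissible. Then $A_+(s)$ and $A_-(s)$ are square-free, and $H[s]$ is admissible for every template $H$ of Table~\ref{tab}.
\end{lemma}

\begin{proof}
Since $A_-(s)=-A_+(-s)$, the first claim reduces to the template $\up\st\dn$, which we treat as the case $p=3$. Suppose that $H[s]$ contains a square of period $n$, where $n$ is even unless $p=3$. Runs have lengths between $2$ and $10$, and at most $4$ if $p=3$. This excludes case (i) of Lemma~\ref{lem:runs}. We exclude case (ii) below, and we check that
\begin{equation}\label{eq:sync}
\text{the signs and lengths of two adjacent runs determine their position modulo $2p$.}
\end{equation}
In case (iii) this shows that $2p$ divides $n$. Then $s=\sub{H[s]}{p}$ has a square of even period, a contradiction.

\emph{The cases $p=3,5,7$.} The run through $pj$ has sign $(-1)^j$. Its length is $p-1$ plus the number of its two neighbouring stars that receive this sign. Each star lengthens exactly one of its two neighbouring runs. So two adjacent runs of equal length would both have length $p$. Three consecutive stars would then alternate in sign, giving a factor $abab$ in $s$. Hence adjacent lengths differ by $1$ or $2$, which excludes (ii). Moreover, one of any two adjacent runs has length $p\pm1$. Such a run is centred at some $pj$, and its sign gives the parity of $j$. This proves~\eqref{eq:sync}.

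\emph{The cases $p\ge11$.} As $n$ is even, (ii) requires two adjacent lengths that are congruent modulo $6$, and Table~\ref{tab} shows that there are none. Call the runs through the multiples of $p$ \emph{fixed}. Their positions do not depend on $s$. Their lengths do not appear between the braces, so sign and length locate a fixed run modulo $2p$. Now take two adjacent runs that are not fixed. If their signs are $\dn,\up$, they immediately follow a positive fixed run. If their signs are $\up,\dn$, they immediately precede one. This proves~\eqref{eq:sync}.

\emph{The case $p=10$.} The fixed runs are now the runs $\up^2$ centred at the odd multiples of $10$. Between two consecutive ones lie three runs with $18$ steps in all, of lengths $(4,10,4)$, $(4,8,6)$, $(6,8,4)$ or $(6,6,6)$. So~\eqref{eq:sync} follows as in the previous case. In (ii), the lengths $y,z$ must be $6,6$ or $4,10$ in some order. This gives at least $23$ consecutive steps without the factor $\dn\up\up\dn$, whereas at most $2+18+2=22$ are possible.
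\end{proof}

\begin{proposition}\label{prop:table}
For every $p$ in Table~\ref{tab} there is a construction for $p$ of scale $3p$.
\end{proposition}

\begin{proof}
Let $s$ be square-free, $t=H[s]$ and $w=A_\sigma(t)$. By Lemma~\ref{lem:admissible}, $w$ is square-free for either sign $\sigma$. We choose $\sigma$ so that $\sub{w}{p}=A_\beta(s)$, which is square-free by the same lemma.

Write $p=3k+\varepsilon$ with $\varepsilon=\pm1$, and take $\sigma$ with $\sigma\varepsilon(-1)^k=(-1)^p\beta$. Then $w_{3pj}=s_j$ and
\[
w_{3pj\pm p}=t_{pj\pm k}\pm\sigma\varepsilon(-1)^{pj+k}=t_{pj\pm k}\pm(-1)^{p(j+1)}\beta .
\]
For odd $j$ we have $t_{pj\pm k}=s_j\pm\beta$, so $w_{3pj\pm p}=s_j\pm2\beta=s_j\mp\beta$. For even $j$ we have $t_{pj\pm k}=s_j\pm\alpha$. Every row of the table satisfies $\alpha+(-1)^p\beta\equiv\beta\pmod3$, so $w_{3pj\pm p}=s_j\pm\beta$. Thus $\sub{w}{p}=A_\beta(s)$.
\end{proof}

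\section{Large $q$ and $p\in\{4,6,8\}$}\label{sec:468}

\begin{proposition}\label{prop:468}
There are constructions for $6$ of scale $6$ and for $8$ of scale $24$, and there is a simple construction for $4$ of scale $36$.
\end{proposition}

\begin{proof}
Let $s$ be square-free.

\emph{The case $p=6$.} Let $t=(\st\st)[s]$, which is obtained by inserting the third letter between any two adjacent letters of $s$. It is admissible because $\sub{t}{2}=s$. Hence $w=A_+(t)$ is square-free, and $\sub{w}{6}=s$. (Up to a shift and a renaming of letters, this map is the transducer of~\cite{DOR}.)

\emph{The case $p=8$.} Let $w=H[s]$, where
\[
H=\up\up\dn\dn\dn\up\up\up\quad \up\dn\dn\st\st\up\up\dn\quad \dn\dn\dn\up\up\up\dn\dn .
\]
Summing each group of eight steps gives $\sub{w}{8}=A_-(s)$, which is square-free. The lengths of the runs of $w$ repeat the pattern
\[
3,4,3,\ 4,\{2,4\mid4,2\},4 .
\]
We apply Lemma~\ref{lem:runs}. Case (i) is impossible. In case (ii) we must have $y=z=4$, and the $15$ steps meet at least four runs. The inner ones have length $4$. But $4,4,4$ does not occur, so there are at most $3+4+4+3=14$ steps, a contradiction.

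In case (iii), $X$ contains a $3$. Otherwise each copy of $X$ lies within one of the groups of four runs between the occurrences of $3,4,3$. The two copies cannot lie in the same group, and distinct groups are separated by more than the two runs of $Y$. Hence the number $m$ of runs in $XY$ is congruent to $0$ or $\pm2$ modulo $7$. As $m\ge4$ is even, we get $m\ge12$, so $X$ contains $3,4,3$. This factor occurs at only one position modulo $24$. Thus $24$ divides $n$, contradicting the square-freeness of $\sub{w}{8}$.

\emph{The case $p=4$.} Let
\[
H=\up\up\up\dn\;\;\dn\dn\dn\up\;\;\up\dn\dn\dn\;\;\up\up\up\up\;\;\dn\dn\dn\st\;\;\up\up\up\dn\;\;\dn\up\up\up\;\;\dn\dn\dn\dn\;\;\up\up\up\up .
\]
Define $w$ like $H[s]$, except that for odd $j$ we exchange $\up$ and $\dn$ in $H$ instead of reversing it. The map is still simple of scale $36$. The groups of four steps sum to $\dn\up\up\up\st\dn\dn\dn\up$, so $\sub{w}{4}=A_-(A_+(s))$, which is square-free. The runs of $w$ repeat the following pattern.
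\[
\begin{array}{l|cccccccccc}
\text{length}&3&4&2&3&4&\{3,4\mid4,3\}&2&3&4&4\\
\text{start modulo }36&0&3&7&9&12&\{16,19\mid16,20\}&23&25&28&32
\end{array}
\]
Cases (i) and (ii) are excluded exactly as for $p=8$. The adjacent pairs $(4,2)$ and $(2,3)$ always start at a position congruent to $3$ modulo $4$. The pairs $(4,3)$, $(4,4)$ and $(3,2)$ always start at a multiple of $4$. The only other pair is $(3,4)$. So in case (iii), either $4$ divides $n$, which contradicts the square-freeness of $\sub{w}{4}$, or $X=(3,4)$. But $(3,4)$ starts only at $0$, $9$, $16$ or $25$, and the run four places later has length $4$, $2$, $4$ or $4$ respectively. It never has length $3$, so $XYX$ cannot occur.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first case was proved in Section~\ref{sec:large}. The second follows from Theorem~\ref{thm:currie} and Proposition~\ref{prop:seed}.

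If $s\mapsto w$ is a construction for $p$, then $s\mapsto A_+(w)$ is a construction for $3p$, by Lemma~\ref{lem:admissible} and because $\sub{A_+(w)}{3}=w$. Starting from the identity map, this gives constructions for $3$ and $9$. Starting from $4$, $5$ and $7$, it gives constructions for $12$, $15$ and $21$. With Propositions~\ref{prop:table} and~\ref{prop:468}, every $p\in[3,22]$ other than $13,17,18,19$ now has a construction of scale at most $3p$, except $4$ and $12$, which have simple constructions of scale $9p$. Lemma~\ref{lem:scale} gives the third case. It also gives the fourth, as $57\cdot6-1=341$.

Finally, a pair that is not positive has $p\le292$ and $q<\max(19\cdot292,\,180\cdot22)=5548$.
\end{proof}

\section{Further remarks and open problems}\label{sec:remarks}

\paragraph{Use of computers}
Theorems~\ref{thm:currie}, \ref{thm:19} and~\ref{thm:h} were obtained by their authors with computer assistance. Everything else above can be checked by hand. Theorem~\ref{thm:19} only improves the constants. Using constraints of type (A) in its place changes $19p$ to $30p$ and $20L$ to $31L$, and the finiteness statement is unaffected.

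\paragraph{Non-coprime pairs}
As in~\cite{DOR}, coprimality is needed only when both moduli are large. The last three cases of Theorem~\ref{thm:main} hold without it.

\paragraph{Prescribing the subsequence}
For $p=3$ and $p=6$, our constructions produce any given square-free word as $\sub{w}{p}$. The same is possible for $p\ge19$ by Theorem~\ref{thm:19}. In contrast, the constructions from Table~\ref{tab} only produce images under Arshon's substitution.

\begin{question}
For which $p\ge3$ is every bi-infinite ternary square-free word equal to $\sub{w}{p}$ for some ternary square-free word $w$?
\end{question}

\end{document}
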